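\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\newtheorem{motivatingquestion}[theorem]{Motivating Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Minimal discs and the instability of\\ boundary area rigidity in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

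\begin{document}
\maketitle

\begin{abstract}
A metric on the ball is area simple if its boundary is mean convex and every round sphere in the boundary spans a unique minimal disc, which is strictly stable. For generic such metrics in dimension three, Alvarez, Lefeuvre, Lowe and Smith proved that the areas of these discs determine small conformal changes of the metric in a stable way. They left open the extension of their results to higher dimensions.

We prove that stability does not extend. In every dimension $n\ge4$ there is an open set of area simple metrics near which the areas satisfy no H\"older stability estimate, whatever the exponent and whatever a priori smoothness is assumed. This set contains real analytic conformally flat metrics arbitrarily $C^1$-close to the Euclidean one. For the same metrics, the Radon transform over the minimal discs sends some non-smooth functions to smooth ones.
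\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal introduction}

Let $X$ be the closed unit ball of $\R^n$, with a Riemannian metric $g$. Affine hyperplanes cut out an $n$-parameter family of round spheres in $\partial X$. Span each sphere by a minimal disc and record its area. The resulting function of $n$ variables is the \emph{area spectrum} of $g$. A conformal factor is also a function of $n$ variables, so one may hope to recover it from the area spectrum.

\medskip
\noindent\textbf{Overview of the three-dimensional case:}

Alvarez, Lefeuvre, Lowe and Smith \cite{ALLS} carried this out for $n=3$. Their geometric hypothesis, area simplicity, asks only for a mean convex boundary and for discs that are unique and strictly stable. They deduce that the linearized problem is elliptic, and then obtain local rigidity with a stability estimate for generic metrics, including all analytic ones.

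\medskip
\noindent\textbf{A motivating question:}

Area simplicity makes sense in all dimensions, and the extension to higher dimensions is stated as an open problem in \cite[Section 1.1]{ALLS}. We address its quantitative part.

\begin{motivatingquestion}\label{q:main}
Let $n\ge4$. For a generic or analytic area simple metric, is the linearized problem elliptic? Does the area spectrum determine the conformal factor in a H\"older stable way?
\end{motivatingquestion}

Both answers are negative, and they remain negative after perturbing the metric.

\begin{informaltheorem}[Formally Theorems \ref{thm:twins} and \ref{thm:main}]
Let $n\ge4$. For every $g$ in a certain non-empty open set of area simple metrics, there are conformal factors $f\ne f'$, as small as we like in $C^\infty$, whose area spectra differ by less than any prescribed power of $\|f-f'\|_{L^2}$.
\end{informaltheorem}

\noindent\textbf{The projective geometry of a minimal disc:}

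Moving the boundary sphere produces an $n$-dimensional space of Jacobi fields on each disc. Evaluating these fields defines a map from the disc to a projective space of dimension $n-1$. Near a given disc, the area spectrum locates a singularity of the conformal factor only through this map. We construct a disc on which two points have the same image, and such that no other disc is tangent to it at either point. We call these points \emph{twins}. A wave packet placed at one twin can be hidden by wave packets placed at the other, to every order in the amplitude.

The second half of this condition concerns all discs at once. To arrange it, we perturb the Euclidean metric in a thin layer around a hyperplane, with a profile that varies slowly in the logarithm of the height. To leading order, a disc at a given small distance from the hyperplane then feels a single linear equation from a one-parameter family that we are free to choose.

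\bigskip
\noindent{\bf Notation.}
\begin{enumerate}
\item We put $m=n-1$ and write points of $\R^n$ as $y=(x,z)\in\R^m\times\R$. The closed unit ball of $\R^m$ is $B$, and $X^\circ$ is the interior of $X$.
\item The parameter space is $\cC=\Sph^{n-1}\times(-1,1)$. For $c=(\omega,s)\in\cC$ we put $\rho=\sqrt{1-s^2}$, $-c=(-\omega,-s)$, and
\[
\Gamma_c=\{y\in\partial X:y\cdot\omega=s\},\qquad B_c=\{\xi\in\omega^\perp:|\xi|\le\rho\}.
\]
\item Gradients and lengths are Euclidean unless stated otherwise. Metrics are smooth and carry the $C^\infty$ topology.
\end{enumerate}

\subsection{Boundary area rigidity: A brief review}

The following is the definition of \cite{ALLS}, transcribed to dimension $n$. We require uniqueness among hypersurfaces of every topological type, which only strengthens our examples.

\begin{definition}[Area simple metrics, \cite{ALLS}]
A metric $g$ on $X$ is area simple if $\partial X$ is strictly mean convex, every $\Gamma_c$ bounds exactly one compact properly embedded minimal hypersurface $D(c)$, and $D(c)$ is a strictly stable disc. The area spectrum and the Radon transform are
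\[
\cA_g(c)=\operatorname{Area}_g D(c),\qquad Rf(c)=\int_{D(c)}f\,dA_g .
\]
\end{definition}

The derivative of $f\mapsto\cA_{e^{2f}g}$ at $f=0$ is $mR$. For $n=3$ it is proved in \cite{ALLS} that the discs always satisfy the Bolker condition, so that $R^*R$ is an elliptic pseudodifferential operator in $X^\circ$. It is also proved there that $R$ is injective for an open dense set of area simple metrics containing the analytic ones. Local rigidity and stability follow. See \cite{SU09} for the general passage from linear estimates to H\"older stability.

Earlier results on the recovery of a metric from minimal areas use larger families of surfaces \cite{ABN,CLT,BLST}. In particular, Busch, Liimatainen, Salo and Tzou \cite{BLST} treat conformal perturbations of analytic metrics in all dimensions, under an ampleness condition.

Two known phenomena enter our proof. First, the Rad\'o--Kneser--Choquet theorem fails for harmonic maps in dimension three \cite{Lau}, and highly conducting inclusions can fold harmonic coordinates, as shown by Briane, Milton and Nesi \cite{BMN}. The use of thin wires to couple distant points is familiar from homogenization \cite{CS}. Second, conjugate points allow singularities to cancel in the geodesic X-ray transform \cite{SU12,MSU}. Here the cancellation takes place although all discs are unique and strictly stable, and we carry it through to the nonlinear problem. The expansion in harmonics used for that purpose is borrowed from nonlinear geometric optics.

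\subsection{Graphical metrics and twin points: New concepts}

The graph of a function $u$ on $B_c$ means the set $\{\xi+(s+u(\xi))\omega:\xi\in B_c\}$.

\begin{definition}[Graphical metrics]\label{def:graphical}
A metric is graphical if $\partial X$ is strictly mean convex and there are functions $u_c$ on $B_c$, depending smoothly on $c\in\cC$, such that $u_c=0$ on $\partial B_c$, $|\nabla u_c|<\rho/4$, and the graph of $u_c$ is a strictly stable minimal hypersurface.
\end{definition}

\begin{proposition}\label{prop:graphical}
A graphical metric is area simple, and $D(c)$ is the graph of $u_c$. There is a function $S(y,\omega)$, smooth for $y\ne\pm\omega$, such that $d_yS\ne0$ and
\[
D(\omega,s)=\{y:S(y,\omega)=s\},\qquad S(y,\omega)=y\cdot\omega\ \text{ for }y\in\partial X .
\]
\end{proposition}

Uniqueness gives $D(-c)=D(c)$, so $S$ is odd in $\omega$. For $y\in X^\circ$ define the Gauss map
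\[
G_y:\Sph^{n-1}\to\Sph^{n-1},\qquad G_y(\omega)=\frac{\nabla_yS(y,\omega)}{|\nabla_yS(y,\omega)|}.
\]
It is a local diffeomorphism at $\omega$ exactly when
\begin{equation}\label{eq:nondeg}
d_yS,\ d_y\partial_{\omega_1}S,\ \dots,\ d_y\partial_{\omega_m}S\quad\text{are linearly independent at }(y,\omega),
\end{equation}
where $\omega_1,\dots,\omega_m$ are local coordinates on the sphere.

\begin{definition}[Twin points]\label{def:twins}
Distinct points $y_1,y_2\in X^\circ$ are twins for a graphical metric if there is $\omega_0$ such that
\begin{enumerate}
\item[(T1)] $S(y_1,\omega_0)=S(y_2,\omega_0)$ and $\partial_\omega S(y_1,\omega_0)=\partial_\omega S(y_2,\omega_0)$;
\item[(T2)] for $i=1,2$, the map $G_{y_i}$ is a local diffeomorphism at $\omega_0$, and $G_{y_i}(\omega)\neq G_{y_i}(\omega_0)$ for all $\omega\neq\omega_0$.
\end{enumerate}
\end{definition}

Twins will come from the next statement. It is the only place where the hypothesis $n\ge4$ is used.

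\begin{proposition}\label{prop:cond}
Let $m\ge3$. There are positive smooth functions $\sigma_\tau$ on $B$, depending smoothly on $\tau\in[0,1]$, and distinct points $p,q\in B$ with $|p|,|q|<1/4$, with the following properties. The path $\sigma_\tau$ is constant near both ends, $\sigma_1\equiv1$, and $\sigma_\tau-1$ is supported in $\{|x|<1/4\}$. The solutions $v_\tau:B\to\R^m$ of
\[
\dv(\sigma_\tau\nabla v_\tau)=0,\qquad v_\tau(x)=x\ \text{ on }\partial B,
\]
satisfy $v_0(p)=v_0(q)$, while $Dv_\tau(p)$ and $Dv_\tau(q)$ are invertible for every $\tau$.
\end{proposition}

\subsection{Statement of main theorems}

\begin{theorem}\label{thm:twins}
Let $n\ge4$. There is a non-empty open set $\cU$ of metrics on $X$, each of which is graphical and has twins. It contains a sequence of real analytic conformally Euclidean metrics that is bounded in $C^2$ and converges to the Euclidean metric in $C^1$.
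\end{theorem}

\begin{theorem}[Main instability theorem]\label{thm:main}
Let $g\in\cU$.
\begin{enumerate}
\item For all integers $l,N\ge1$ and all $\delta>0$ there are distinct real functions $f,f'\in C_c^\infty(X^\circ)$, of $C^l$ norm less than $\delta$, such that $e^{2f}g$ and $e^{2f'}g$ are area simple and
\begin{equation}\label{eq:main}
\|\cA_{e^{2f}g}-\cA_{e^{2f'}g}\|_{C^l(\cC)}\le\|f-f'\|_{L^2(X)}^N .
\end{equation}
\item For every $l$ there is a non-smooth $f\in C_c^l(X^\circ)$ with $Rf\in C^\infty(\cC)$. In particular $R^*R$ is not an elliptic pseudodifferential operator in $X^\circ$.
\end{enumerate}
\end{theorem}

Item 1 rules out every estimate of the form
\[
\|f-f'\|_{L^2}\le C\,\|\cA_{e^{2f}g}-\cA_{e^{2f'}g}\|_{C^l}^{\mu},\qquad\mu>0,
\]
for $f,f'$ in a neighborhood of $0$ in $C^\infty$. Since $\cU$ is open and contains analytic metrics, this answers Question \ref{q:main}.

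\subsection{Future directions}

Theorem \ref{thm:main} concerns stability. It does not produce two conformal metrics with exactly the same area spectrum, nor a non-zero function in the kernel of $R$. Whether these exist for $n\ge4$ is not decided here. If they do not, it would be natural to look for a logarithmic stability estimate for analytic metrics in $\cU$.

\section{Examples}

\begin{example}[The Euclidean ball]
Here $u_c=0$, $S(y,\omega)=y\cdot\omega$ and $G_y(\omega)=\omega$. The pair $(S,\partial_\omega S)$ determines $y$, so there are no twins.
\end{example}

\begin{example}[Dimension three]
Condition (T1) violates the injectivity part of the Bolker condition. By \cite{ALLS}, there are therefore no twins when $n=3$.
\end{example}

\begin{example}[A point charge in a uniform field]\label{ex:charge}
Let $m\ge3$. On the $x_1$-axis the harmonic function $x_1+|x|^{2-m}$ equals $\psi(s)=s+|s|^{2-m}$. We have
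\[
\psi'\ge\tfrac12\ \text{ on }(-\infty,-\tfrac14]\cup[2,\infty),\qquad\psi(-\tfrac14)>\psi(2).
\]
Thus $\psi$ takes some value twice, at points that can be moved to $-\infty$ and $+\infty$ without crossing a critical point. This is the model for Proposition \ref{prop:cond}. The charge will be carried by a small conducting ball wired to two distant ones.
\end{example}

\section{Proof of Proposition \ref{prop:graphical}}

The gradient bound gives $|u_c(\xi)|\le\rho(\rho-|\xi|)/4$. Hence
\[
|\xi|^2+(s+u_c)^2-1\le-\rho(\rho-|\xi|)+3|u_c|\le-\tfrac14\rho(\rho-|\xi|),
\]
so the graph is properly embedded in $X$ with boundary $\Gamma_c$.

Fix $\omega$. The function $\partial_s(s+u_c(\xi))$ is a positive multiple of a Jacobi field. Differentiating the boundary condition shows that it equals $1+(s/\rho)\partial_ru_c>0$ on $\partial B_c$, where $\partial_r$ is the radial derivative. By strict stability and the maximum principle it is positive on all of $B_c$. Thus, as $s$ increases, the graphs sweep out each chord of $X$ parallel to $\omega$ exactly once and with positive speed. This defines $S$, which extends continuously to $y=\pm\omega$ with the values $\pm1$.

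Let $\Sigma$ be a compact properly embedded minimal hypersurface with boundary $\Gamma_c$. Suppose that the maximum $s'$ of $S(\cdot,\omega)$ on $\Sigma$ exceeds $s$. It is attained in $X^\circ$, where $\Sigma$ touches the graph with parameter $(\omega,s')$ from one side. By the strong maximum principle $\Sigma$ contains that graph, contradicting $\Sigma\cap\partial X=\Gamma_c$. The minimum is treated in the same way. So $\Sigma$ is contained in the graph of $u_c$, and hence equals it. \qed

\section{Proof of Proposition \ref{prop:cond}}

We first work on $\R^m$. Consider smooth positive functions $\sigma$ that equal $1$ outside a compact set and are even in each of $x_2,\dots,x_m$. Let $V_\sigma:\R^m\to\R^m$ solve $\dv(\sigma\nabla V_\sigma)=0$ with $V_\sigma-x\to0$ at infinity.

For $j\ge2$ the component $V^j_\sigma$ is odd in $x_j$. The maximum principle in the half-space $\{x_j>0\}$ and Hopf's lemma give $\partial_jV^j_\sigma>0$ on $\{x_j=0\}$. Writing $\varphi_\sigma(s)=V^1_\sigma(se_1)$, we obtain
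\begin{equation}\label{eq:axis}
V_\sigma(se_1)=\varphi_\sigma(s)e_1,\qquad\det DV_\sigma(se_1)>0\iff\varphi_\sigma'(s)>0 .
\end{equation}

\begin{claim}\label{claim:axis}
There are $\sigma$ as above and $s_1<s_2$ such that $\varphi_\sigma(s_1)>\varphi_\sigma(s_2)$ and $\varphi_\sigma'>0$ on $(-\infty,s_1]\cup[s_2,\infty)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:axis}]
Let $H$ be the completion of $C_c^\infty(\R^m)$ in the norm $\|\nabla w\|_{L^2}$.

\medskip
\noindent\textbf{Step 1: three balls at one potential.}
Let $E$ be the union of the closed balls of small radius $r$ centered at the three points $a\in\{0,e_1+e_2,e_1-e_2\}$. Let $w\in H$ have least norm subject to the condition that $x_1+w$ equals a single, unprescribed constant $U$ on $E$. Then $w$ is continuous, is harmonic off $E$, and tends to $0$ at infinity. Its total flux vanishes because $U$ is free, so $w=o(|x|^{2-m})$.

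Put $\kappa_a=\min\{1,(r/|x-a|)^{m-2}\}$. Comparing values on $E$ and applying the maximum principle gives
\[
\Big|w-\sum_a(U-a_1)\kappa_a\Big|\le C(1+|U|)\,r\sum_a\kappa_a .
\]
Letting $|x|\to\infty$ yields $|3U-2|\le C(1+|U|)r$. Hence $U=2/3+O(r)$.

Define $\ell$ by $\ell^{m-1}=\frac23r^{m-2}$, so that $r\ll\ell\ll1$. On the set where $|x|\ge1/8$ and $|(x_2,\dots,x_m)|\le|x_1|/2$, the function $\ell^{-1}w(\ell x)-|x|^{2-m}$ is harmonic and is uniformly $O(r+\ell^{m-2})$. By interior gradient estimates, its gradient satisfies the same bound on the part $|x_1|\ge1/4$ of the axis. Fix $r$ small and put $s_1=-\ell/4$, $s_2=2\ell$. By Example \ref{ex:charge}, the function $s+w(se_1)$ is larger at $s_1$ than at $s_2$, and has derivative at least $1/4$ on $(-\infty,s_1]\cup[s_2,\infty)$.

\medskip
\noindent\textbf{Step 2: wires.}
Let $T$ be the union of the segments joining $0$ to $e_1\pm e_2$. Let $\Omega_\delta$ be the union of the interior of $E$ and the open $\delta$-neighborhood of $T$. This set is connected. Let $w_\delta\in H$ have least norm subject to $x_1+w_\delta$ being constant on $\Omega_\delta$.

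Since $m\ge3$, the set $T$ has zero capacity. So there are cutoffs $0\le\zeta\le1$, equal to $1$ near $T$, with arbitrarily small $H^1$ norm and with supports shrinking to $T$. The functions $w+\zeta(U-x_1-w)$ are admissible for small $\delta$ and converge to $w$ in $H$. Every function admissible for $w_\delta$ is admissible for $w$, so $w_\delta\to w$ in $H$.

Next choose a smooth $\chi\ge0$, even in $x_2,\dots,x_m$, with $\{\chi>0\}=\Omega_\delta$. For $\sigma=1+k\chi$, the function $V^1_\sigma-x_1$ minimizes
\[
\tilde w\mapsto\int|\nabla\tilde w|^2+k\int\chi\,|\nabla(x_1+\tilde w)|^2
\]
on $H$, and the minimum is at most $\|w_\delta\|_H^2$. As $k\to\infty$, every weak limit of these minimizers is admissible for $w_\delta$, because $\Omega_\delta$ is connected. Hence they converge to $w_\delta$ in $H$.

The two half-lines of Step 1 are at positive distance from $E\cup T$. For small $\delta$, all these functions are harmonic within a fixed distance of the half-lines. Convergence in $H$ therefore implies uniform $C^1$ convergence on the half-lines. Taking $\delta$ small and then $k$ large proves the claim.
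\end{proof}

Increase $s_2$ until $\varphi_\sigma(s_1)=\varphi_\sigma(s_2)$. Put $\sigma^t=1+t(\sigma-1)$ for $0\le t\le1$. Choose $L>\max(|s_1|,|s_2|)$ so large that $\varphi_{\sigma^t}'(\pm L)>0$ for all $t$.

First slide $s_1$ to $-L$ and $s_2$ to $L$, keeping $\sigma$ fixed. Then decrease $t$ from $1$ to $0$. This gives a smooth path $(\sigma_\tau,s_1(\tau),s_2(\tau))$, which we take constant near its ends, with $\varphi'_{\sigma_\tau}(s_i(\tau))>0$ throughout. The problem is invariant under dilations and under translations along $e_1$. Applying such a map for each $\tau$, we may assume that $s_1(\tau)=-1$ and $s_2(\tau)=1$.

Finally, solve $\dv(\sigma_\tau\nabla V)=0$ in the ball of radius $\Lambda$, with boundary values $x$. As $\Lambda\to\infty$, the solutions converge to $V_{\sigma_\tau}$ by the maximum principle, and hence in $C^1_{\rm loc}$, uniformly in $\tau$. By \eqref{eq:axis}, their differentials are invertible on fixed neighborhoods of $\pm e_1$ for all $\tau$. For $\tau=0$, the value at $-e_1$ is also taken at a point that tends to $e_1$. Rescaling by $1/\Lambda$, with $\Lambda$ large, finishes the proof. \qed

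\section{Proof of Theorem \ref{thm:twins}: Area simple metrics with twins}

\subsection{The metric}

Take $\sigma_\tau,v_\tau,p,q$ from Proposition \ref{prop:cond}, and put
\[
K_\tau=\frac{\Delta\sqrt{\sigma_\tau}}{\sqrt{\sigma_\tau}} .
\]
Extend $K_\tau$ by zero outside $B$, by $K_0$ for $\tau\le0$, and by $K_1=0$ for $\tau\ge1$. For $w\in H_0^1(B)$ we have
\begin{equation}\label{eq:positive}
\int_B\big(|\nabla w|^2+K_\tau w^2\big)=\int_B\sigma_\tau\,|\nabla(w/\sqrt{\sigma_\tau})|^2 ,
\end{equation}
so $-\Delta+K_\tau$ has positive first Dirichlet eigenvalue. The solution of $\Delta w=K_\tau w$ with boundary values $b+a\cdot x$ is $\sqrt{\sigma_\tau}\,(b+a\cdot v_\tau)$.

For small $\eps>0$ define
\[
\tau_\eps(z)=2-\frac{\log|z|}{\log\eps},\qquad F(x,z)=-\int_{|z|}^\infty K_{\tau_\eps(r)}(x)\,r\,dr,\qquad g_\eps=e^{2F/m}g_{\rm Euc}.
\]
The function $F$ is even in $z$ and is supported in $\{|x|<1/4,\ |z|\le\eps\}$. It is smooth, since it equals $F(x,0)+K_0(x)z^2/2$ for $|z|\le\eps^2$. Moreover
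\begin{equation}\label{eq:F}
F_z=K_{\tau_\eps(z)}(x)\,z,\qquad F_{zz}=K_{\tau_\eps(z)}(x)+O(1/|\log\eps|),
\end{equation}
and $\partial_x^\gamma F=O(\eps^2)$, $\partial_x^\gamma F_z=O(\eps)$ for all $\gamma$. In particular $\|F\|_{C^1}=O(\eps)$, $\|F\|_{C^2}=O(1)$ and $\|\nabla F\|_{C^{0,1/2}}=O(\eps^{1/2})$.

The $g_\eps$-area of a hypersurface is $\int e^F\,dA$. The graph of a function $u$ on $B_c$ is therefore minimal if and only if
\begin{equation}\label{eq:graph}
\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}=\omega\cdot\nabla F-\nabla_\xi F\cdot\nabla u ,
\end{equation}
where the derivatives of $F$ are evaluated on the graph.

Let $\cC_0=\{c:|s|\le3/4\}$. For $c\in\cC_0$, call a solution of \eqref{eq:graph} \emph{small} if it vanishes on $\partial B_c$ and $\|u\|_{C^{2,1/2}}\le\delta_0$. If the constant $\delta_0$ is small enough depending on $n$, Schauder estimates show that every small solution satisfies
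\begin{equation}\label{eq:apriori}
\|u\|_{C^{2,1/2}}\le C\eps^{1/2}.
\end{equation}

\subsection{Discs close to the layer}

Put $c_0=(e_n,0)$.

\begin{lemma}\label{lem:layer}
Let $\eps_j\to0$, and let $\Sigma_j$ be graphs of small solutions $u_j$ with parameters $c_j=(\omega_j,s_j)\to c_0$. Choose rotations $O_j\to I$ with $O_je_n=\omega_j$. Parametrize $\Sigma_j$ by $B$, sending $x$ to the point over $\xi=O_j(\rho_jx,0)$. Let $(x_j,z_j):B\to\R^m\times\R$ be this parametrization. After passing to a subsequence, there is $\tau\in[0,1]$ such that:
\begin{enumerate}
\item $K_{\tau_{\eps_j}(z_j)}(x_j)\to K_\tau$ in measure on $B$;
\item if $z_j\not\equiv0$ for all $j$, then $z_j/\sup|z_j|$ converges in $C^1(B)$ to $\sqrt{\sigma_\tau}\,(b+a\cdot v_\tau)$, for some $(a,b)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
By \eqref{eq:apriori}, $(x_j,z_j)\to(x,0)$ in $C^2$. If $z_j\equiv0$ along a subsequence, take $\tau=0$. Otherwise put $M_j=\sup|z_j|$ and $w_j=z_j/M_j$.

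The first variation of $\int e^FdA$ along vertical vector fields, together with \eqref{eq:F}, gives
\[
\dv_{\Sigma_j}(e^F\nabla_{\Sigma_j}w_j)=e^FK_{\tau_{\eps_j}(z_j)}(x_j)\,w_j .
\]
This is a linear equation for $w_j$. Its potential is bounded, and the operator on the left converges to $\Delta$. The boundary values of $w_j$ are affine in $x$ and bounded by $1$. So $w_j$ is bounded in $W^{2,2m}(B)$, and a subsequence converges in $C^1(B)$ to a function $w$ with affine boundary values and $\sup|w|=1$.

We may assume that $\tau_{\eps_j}(M_j)$ converges in $[-\infty,\infty]$. Let $\tau$ be the point of $[0,1]$ nearest to the limit. Wherever $w\ne0$,
\[
\tau_{\eps_j}(z_j)-\tau_{\eps_j}(M_j)=\frac{\log|w_j|}{|\log\eps_j|}\longrightarrow0 .
\]
Hence the potentials converge to $K_\tau$ on $\{w\ne0\}$. Their products with $w_j$ then converge to $K_\tau w$ everywhere, so $\Delta w=K_\tau w$. This proves item 2. By the strong unique continuation theorem \cite{Aro}, the zero set of $w$ has measure zero. This proves item 1.
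\end{proof}

\subsection{Showing that $g_\eps$ is graphical}

\begin{claim}\label{claim:stable}
If $\eps$ is small enough, the graph of every small solution is strictly stable.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:stable}]
Suppose not, and take counterexamples $\Sigma_j$ with $\eps_j\to0$ and $c_j\to c$. The second variation of $\int e^FdA$ is
\[
\int_{\Sigma_j}e^F\big(|\nabla\phi|^2+P_j\phi^2\big)\,dA,\qquad P_j=\nabla^2F(\nu,\nu)-|\mathrm{II}|^2 ,
\]
where $\nu$ and $\mathrm{II}$ are the Euclidean normal and second fundamental form. By \eqref{eq:F} and \eqref{eq:apriori}, we have $P_j=(\nu\cdot e_n)^2K_{\tau_{\eps_j}(z)}(x)+o(1)$ uniformly.

If $c\ne\pm c_0$, the part of $\Sigma_j$ in $\{|z|\le\eps_j\}$ has area tending to zero, so $P_j\to0$ in measure. If $c=\pm c_0$, we may assume $c=c_0$ by reversing orientation. Then $P_j\to K_\tau$ in measure along a subsequence, by Lemma \ref{lem:layer}.

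The $P_j$ are bounded, so the convergence holds in $L^{2m}$. The first Dirichlet eigenvalues therefore converge to that of $-\Delta$ on a flat disc, or to that of $-\Delta+K_\tau$ on $B$. Both are positive, the second by \eqref{eq:positive}. This is a contradiction.
\end{proof}

Fix such an $\eps$. Consider the set of pairs $(c,u)$ with $c\in\cC_0$ and $u$ a small solution. It is compact, by higher Schauder estimates. Its projection to $\cC_0$ is a local homeomorphism, by Claim \ref{claim:stable}, \eqref{eq:apriori} and the implicit function theorem. So it is a finite covering of the connected space $\cC_0$.

If $|s|\ge2/3$, the graph of a small solution misses the support of $F$, and $u=0$ is the only small solution. The covering thus has exactly one sheet. This defines $u_c$ smoothly on $\cC_0$, and we put $u_c=0$ for $|s|>3/4$. The metric is Euclidean near $\partial X$, so $g_\eps$ is graphical for small $\eps$.

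\subsection{Showing that $g_\eps$ has twins}

Since $F$ is even in $z$, we have $D(c_0)=B\times\{0\}$. Use $\omega_1,\dots,\omega_m$ as coordinates near $e_n$. When $c$ varies, the level set $\{S=s\}$ moves with normal velocity $(\dot s-\partial_\omega S\cdot\dot\omega)/|\nabla_yS|$. Hence
\[
\phi_0=\frac1{|\nabla_yS|},\qquad\phi_i=\frac{\partial_{\omega_i}S}{|\nabla_yS|}\quad(1\le i\le m)
\]
solve the Jacobi equation on $D(c_0)$. This equation is $\dv(e^F\nabla\phi)=e^FK_0\phi$, with $F=F(x,0)$. Since $S=y\cdot\omega$ on $\partial X$, the boundary values are $1$ and $x_i$. As $F(\cdot,0)\to0$ in $C^\infty$, we conclude that
\[
v^\eps(x):=\partial_\omega S((x,0),e_n)=(\phi_i/\phi_0)_{i=1}^m\longrightarrow v_0(x)\quad\text{in }C^\infty(B).
\]

By Proposition \ref{prop:cond}, there are points $q_\eps\to q$ with $v^\eps(q_\eps)=v^\eps(p)$, and $Dv^\eps$ is invertible at $p$ and at $q_\eps$. Thus
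\[
y_1=(p,0),\qquad y_2=(q_\eps,0),\qquad\omega_0=e_n
\]
satisfy (T1) and \eqref{eq:nondeg}.

Suppose that the rest of (T2) fails along a sequence $\eps_j\to0$. Then there are discs $D(c_j)\ne D(c_0)$ that pass through $y_1$ or $y_2$ with normal $e_n$. We have $c_j\in\cC_0$, and $c_j\to c_0$ by \eqref{eq:apriori}. Their height functions $z_j$ are not identically zero. They vanish together with their gradients at points tending to $p$ or to $q$.

By Lemma \ref{lem:layer}, some function $b+a\cdot v_\tau$ with $(a,b)\ne0$ vanishes together with its gradient at $p$ or at $q$. Since $Dv_\tau$ is invertible there, we get $a=0$ and then $b=0$. This contradiction shows that $y_1,y_2$ are twins for all small $\eps$.

\subsection{Perturbing the metric}

Fix a small $\eps$, and let $g$ be close to $g_\eps$. Extend $g$ to a neighborhood of $X$ by a continuous extension operator. For $c\in\cC_0$, the implicit function theorem gives strictly stable minimal graphs close to those of $g_\eps$.

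For $|s|\ge2/3$, the metric $g$ is $\delta$-close to the Euclidean metric near the flat disc spanning $\Gamma_c$, where $\delta$ is as small as we like. Dilate by $1/\rho$ about the center of that disc. The normalized metric is then within $O(\delta\rho)$ of a metric with constant coefficients, for which the flat disc is minimal and uniformly strictly stable. The implicit function theorem, applied uniformly in $c$, gives a strictly stable minimal graph with $|\nabla u_c|\le C\delta\rho$.

The two constructions agree on their overlap by local uniqueness. So $g$ is graphical. Moreover, $S$ depends continuously on $g$ in $C^\infty_{\rm loc}(X^\circ\times\Sph^{n-1})$.

Condition (T2) is open in $g$ and $y_i$, by compactness of the sphere. By \eqref{eq:nondeg}, the map $y\mapsto(S,\partial_\omega S)(y,\omega_0)$ is a local diffeomorphism at $y_2$. We can therefore restore (T1) by moving $y_2$ slightly.

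Thus every metric in an open neighborhood of $g_\eps$ is graphical and has twins. Let $\cU$ be the union of these neighborhoods over all small $\eps$. Approximating $F$ by polynomials in $C^\infty(X)$ gives the required analytic metrics. \qed

\section{Proof of Theorem \ref{thm:main}: Twins imply instability}

Fix $g\in\cU$ with twins $y_1,y_2$ and direction $\omega_0$. Put
\[
c_0=(\omega_0,S(y_i,\omega_0)),\qquad\alpha_i=d_yS(y_i,\omega_0),\qquad\beta=ds-\partial_\omega S(y_i,\omega_0)\,d\omega .
\]
By (T1), the covector $\beta\in T^*_{c_0}\cC$ does not depend on $i$. Choose real functions $\varphi_i(y)$ and $\Phi(c)$ with $d\varphi_i(y_i)=\alpha_i$ and $d\Phi(c_0)=\beta$. On the incidence manifold $I=\{(c,y):s=S(y,\omega)\}$ we have
\begin{equation}\label{eq:critical}
d(\varphi_i-\Phi)=0\quad\text{at }(c_0,y_i).
\end{equation}
All conformal factors below are supported in the union $Y\subset X^\circ$ of two small disjoint closed balls centered at $y_1$ and $y_2$.

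\subsection{The Taylor expansion of the area spectrum}

If $f$ is small in some $C^{l_0}$ norm, then $e^{2f}g\in\cU$. Write $\cA(f)=\cA_{e^{2f}g}$. This function is even in $c$. It agrees with $\cA(0)$ outside the compact set of parameters whose discs meet $Y$.

Locally in $c$, parametrize $D(c)$ smoothly by $x\in B$. The minimal disc of $e^{2f}g$ is obtained by displacing $D(c)$ in the direction $\omega$ by a function $w(c,x)$ that vanishes on $\partial B$. This function solves a quasilinear equation whose coefficients are smooth functions of $c,x,w,\nabla w$ and of the values of $f,\nabla f$ at the displaced point. The linearization in $w$ at $f=0$ is an elliptic operator $L_c$. By strict stability it has a Dirichlet inverse $L_c^{-1}$.

The implicit function theorem now gives symmetric multilinear maps $\cA_j$, with $\cA_1=mR$, such that for all $l,N$ there is $l_1$ with
\begin{equation}\label{eq:taylor}
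\Big\|\cA(f)-\cA(0)-\sum_{j=1}^N\cA_j(f,\dots,f)\Big\|_{C^l}\le C\|f\|_{C^{l_1}}^{N+1}
\end{equation}
whenever $\|f\|_{C^{l_1}}$ is small. We extend the $\cA_j$ complex multilinearly.

Differentiating the equation repeatedly at $f=0$ shows the form of these maps. Each $\cA_j(f_1,\dots,f_j)$ is a finite sum of integrals over $B$ of multilinear expressions. These are built from the restrictions of derivatives of the $f_r$ to $D(c)$ by four operations:
\begin{equation}\label{eq:ops}
\text{multiplication by smooth functions of }(c,x),\quad\partial_x,\quad\text{products},\quad L_c^{-1}.
\end{equation}

\subsection{Wave packets}

We consider families of smooth functions depending on a small parameter $h>0$. A family is \emph{negligible} on a set, which may depend on $h$, if each of its derivatives is $O(h^M)$ there for every $M$. For $0<\theta<1/2$, write $a\in\mathsf S_\theta$ if there is $M$ such that
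\[
|\partial^\gamma a|\le C_\gamma h^{-M-(1-\theta)|\gamma|}\quad\text{for all }\gamma .
\]

A family is \emph{concentrated at} a non-zero covector $(y,\alpha)$ if, for some $\theta$, it equals $e^{i\varphi/h}a$, where $\varphi$ is real, $d\varphi(y)=\alpha$, $a\in\mathsf S_\theta$, and $a$ is negligible outside the ball of radius $h^\theta$ about $y$. This does not depend on the choice of $\varphi$, and $\theta$ may always be decreased.

We use the following standard fact. A properly supported Fourier integral operator associated with a homogeneous canonical transformation $\chi$ sends families concentrated at $(y,\alpha)$ to families concentrated at $\chi(y,\alpha)$. Indeed, concentration means that the family is polynomially bounded and that its Gaussian wave packet transform is negligible outside an $h^\theta$-neighborhood of the covector. By non-stationary phase, the matrix of the operator between such packets is negligible at distance at least $h^\theta$ from the graph of $\chi$; see \cite{CF}.

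For an integer $k\ne0$ we define two classes.
\begin{itemize}
\item $\cP_k$ consists of the families $u_1+u_2$ supported in $Y$, with $u_i$ concentrated at $(y_i,k\alpha_i)$.
\item $\cD_k$ consists of the families $b(c)+b(-c)$ on $\cC$, with $b$ concentrated at $(c_0,k\beta)$.
\end{itemize}

\begin{lemma}\label{lem:multi}
Let $u^{(r)}\in\cP_{k_r}$ for $1\le r\le j$. If $k=k_1+\dots+k_j\ne0$, then $\cA_j(u^{(1)},\dots,u^{(j)})\in\cD_k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:multi}]
Choose one $\theta$ that works for all the $u^{(r)}$, and put $\eta=\theta/4$. The operations \eqref{eq:ops} act separately for each $c$, so we may treat two regions of $\cC$ independently. Schauder estimates, and their derivatives in $c$, show that $L_c^{-1}$ preserves $\mathsf S_\theta$, $\mathsf S_\eta$ and the negligible families.

\medskip
\noindent\textbf{Step 1: discs with $\dist(c,c_0)\le h^\eta$.}
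For such $c$, a point of $I$ with $|y-y_i|\le h^\theta$ lies within $O(h^\eta)$ of $(c_0,y_i)$. By \eqref{eq:critical}, we have $|d(\varphi_i-\Phi)|\le Ch^\eta$ there. So the restriction to $I$ of any derivative of $u^{(r)}$ belongs to $e^{ik_r\Phi/h}\mathsf S_\eta$.

The function $\Phi$ does not depend on $x$. Hence the operations \eqref{eq:ops} and integration over $B$ preserve this form, with the indices adding under products. In this region, $\cA_j(u^{(1)},\dots,u^{(j)})$ therefore belongs to $e^{ik\Phi/h}\mathsf S_\eta$.

\medskip
\noindent\textbf{Step 2: discs with $\dist(c,\{c_0,-c_0\})\ge h^\eta/2$.}
By (T2) and the oddness of $G_{y_i}$,
\[
\dist\big(G_{y_i}(\omega),\{\pm G_{y_i}(\omega_0)\}\big)\ge C^{-1}\dist(\omega,\{\pm\omega_0\}).
\]
Since $h^\theta\ll h^\eta$, it follows that in this region
\begin{equation}\label{eq:nonstat}
|\partial_x\varphi_i|\ge C^{-1}h^\eta\quad\text{at all points of }I\text{ with }|y-y_i|\le2h^\theta .
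\end{equation}

Put $\cT_0=\mathsf S_\theta$. For $k'\ne0$, let $\cT_{k'}$ consist of the families
\[
e^{ik'\varphi_1/h}a_1+e^{ik'\varphi_2/h}a_2
\]
on $I$, where $a_i\in\mathsf S_\theta$ is negligible for $|y-y_i|\ge h^\theta$. The restrictions of the derivatives of $u^{(r)}$ lie in $\cT_{k_r}$. These classes are stable under $\partial_x$ and under multiplication by smooth functions. Also $\cT_{k'}\cT_{k''}\subset\cT_{k'+k''}$, and $L_c^{-1}\cT_0\subset\cT_0$.

We check that $L_c^{-1}\cT_{k'}\subset\cT_{k'}$ for $k'\ne0$. Up to a negligible error, we may cut off $a_i$ to the set $|y-y_i|\le2h^\theta$. On this set
\[
h^2e^{-ik'\varphi_i/h}L_ce^{ik'\varphi_i/h}=\lambda+hL'+h^2L_c ,
\]
where $L'$ is a first order operator with smooth coefficients. The function $\lambda$ is smooth, and $|\lambda|\ge C^{-1}h^{2\eta}$ by ellipticity and \eqref{eq:nonstat}.

Each application of $\lambda^{-1}(hL'+h^2L_c)$ to an element of $\mathsf S_\theta$ gains a factor $h^{\theta-2\eta}=h^{\theta/2}$. Summing the Neumann series asymptotically gives $b_i\in\mathsf S_\theta$, supported away from $\partial B$ and negligible for $|y-y_i|\ge h^\theta$, such that
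\[
L_c(e^{ik'\varphi_i/h}b_i)-e^{ik'\varphi_i/h}a_i\quad\text{is negligible}.
\]
Applying $L_c^{-1}$ proves the inclusion.

Thus all the integrands that make up $\cA_j(u^{(1)},\dots,u^{(j)})$ lie in $\cT_k$. Since $k\ne0$, integration by parts using \eqref{eq:nonstat} shows that their integrals are negligible in this region.

\medskip
The two steps and evenness in $c$ prove the lemma.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $k>0$ and $d\in\cD_k$. There is $u\in\cP_k$, vanishing on the component of $Y$ that contains $y_1$, such that $\cA_1u-d$ is negligible.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:solve}]
By the coarea formula,
\[
Ru(\omega,s)=\frac1{2\pi}\iint e^{i\lambda(s-S(y,\omega))}a(y,\omega)\,u(y)\,dy\,d\lambda
\]
with $a$ smooth and positive. So $R$ is a Fourier integral operator relating $(y,\lambda d_yS)$ to $(c,\lambda(ds-\partial_\omega S\,d\omega))$ whenever $s=S(y,\omega)$.

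By \eqref{eq:nondeg}, near the pair $(y_2,\alpha_2)$, $(c_0,\beta)$ this relation is the graph of a canonical transformation, and $R$ is elliptic there. Hence $R$ has a microlocal right inverse $Q$, associated with the inverse transformation \cite[Section 25.3]{Hor}. We may arrange that the range of $Q$ consists of functions supported in the component of $Y$ containing $y_2$.

Write $d(c)=b(c)+b(-c)$ and put $u=m^{-1}Qb$. Then $u$ is concentrated at $(y_2,k\alpha_2)$, and $\cA_1u-b$ is negligible near $c_0$. By Lemma \ref{lem:multi}, $\cA_1u$ belongs to $\cD_k$. It therefore agrees with $d$ everywhere, up to a negligible family.
\end{proof}

\subsection{Proof of item 2}

Let $\zeta\ge0$ be a non-zero smooth function supported in the unit ball, and put
\[
u_h(y)=\zeta\big(h^{-1/4}(y-y_1)\big)\,e^{i\alpha_1\cdot(y-y_1)/h}\in\cP_1 .
\]
By Lemmas \ref{lem:multi} and \ref{lem:solve}, there is $f_{1,1}\in\cP_1$ that equals $u_h$ on the component of $Y$ containing $y_1$, and for which $Rf_{1,1}$ is negligible.

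Let $f$ be the sum of $h^Mf_{1,1}$ over all sufficiently small $h=2^{-j}$. If $M$ is large, then $f\in C_c^l(X^\circ)$. The function $Rf$ is smooth. On the other hand, the Fourier transform of the part of $f$ near $y_1$ has size comparable to $h^{M+n/4}$ at the frequency $\alpha_1/h$. So the real or the imaginary part of $f$ is not smooth.

Finally, $R^*$ preserves smoothness in $X^\circ$. Thus $R^*Rf$ is smooth although $f$ is not, which is impossible for an elliptic pseudodifferential operator. \qed

\subsection{Proof of item 1}

Fix $l$ and $N$, and take $l_1\ge\max(l,l_0)$ as in \eqref{eq:taylor}. We look for real conformal factors of the form
\[
f_{t,\vartheta}=\sum_{j=1}^Nt^j\sum_{0<|k|\le j}e^{ik\vartheta}f_{j,k},\qquad f_{j,k}\in\cP_k,\qquad f_{j,-k}=\overline{f_{j,k}},
\]
with $f_{1,1}$ as above. Substitute $f_{t,\vartheta}$ into the Taylor polynomial in \eqref{eq:taylor}. For $j\le N$ and $0<k\le j$, the coefficient of $t^je^{ik\vartheta}$ is
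\[
\cA_1f_{j,k}+d_{j,k},
\]
where $d_{j,k}$ involves only the $f_{j',k'}$ with $j'<j$. By Lemma \ref{lem:multi}, $d_{j,k}\in\cD_k$.

For $j=2,\dots,N$ in turn, use Lemma \ref{lem:solve} to choose $f_{j,k}$, vanishing on the component of $Y$ containing $y_1$, so that this coefficient is negligible. The coefficients with $k<0$ are then negligible by conjugation. Those with $k=0$ need not be small, but they do not depend on $\vartheta$.

The finitely many families $f_{j,k}$ are polynomially bounded in $1/h$. So there is a constant $C$, independent of $t\in(0,1]$, such that for small $h$
\[
\|f_{t,\vartheta}\|_{C^{l_1}}\le t\,h^{-C},\qquad\|\cA(f_{t,0})-\cA(f_{t,\pi})\|_{C^l}\le t^{N+1}h^{-C}+O(h^\infty).
\]
The second bound holds as soon as $th^{-C}$ is small enough for \eqref{eq:taylor} to apply. Near $y_1$ we have $f_{t,0}-f_{t,\pi}=4t\operatorname{Re}u_h$. Hence, for small $h$,
\[
\|f_{t,0}-f_{t,\pi}\|_{L^2}\ge t\,h^{n}.
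\]

Take $t=h^M$ with $M>C+nN$, and put $f=f_{t,0}$ and $f'=f_{t,\pi}$. For small $h$, both functions have $C^{l_1}$ norm less than $\delta$, and both metrics lie in $\cU$. Finally,
\[
\|\cA(f)-\cA(f')\|_{C^l}\le2\,t^{N+1}h^{-C}\le(th^n)^N\le\|f-f'\|_{L^2}^N .
\]
This is \eqref{eq:main}. \qed

\end{document}
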